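\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[noadjust]{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Int}{Int}
\newcommand{\II}{\mathrm{II}}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of complete biconservative surfaces in $\mathbb{R}^3$]
{A short proof of the uniqueness of complete biconservative surfaces in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Nistor and Oniciuc: up to congruence, a complete non-$CMC$ biconservative regular surface in $\mathbb{R}^3$ belongs to an explicit one-parameter family of surfaces of revolution. The argument shows that every connected non-$CMC$ biconservative surface immersed in $\mathbb{R}^3$, complete or not, lies in a single surface of this kind.
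\end{abstract}

\maketitle

\section{Introduction}

\textit{Biconservative submanifolds} come from the study of \textit{biharmonic maps}, the critical points of the bienergy
$$
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\ v_g,\qquad \tau(\varphi)=\trace_g\nabla d\varphi .
$$
G.Y. Jiang computed the Euler--Lagrange equation $\tau_2(\varphi)=0$ of this functional, and found a stress-energy tensor $S_2$ with $\Div S_2=-\langle\tau_2(\varphi),d\varphi\rangle$ (see \cite{J86,J87}). For an isometric immersion, biconservativity is the condition $\Div S_2=0$. In $\mathbb{R}^3$ it holds for every surface of constant mean curvature ($CMC$), so the problem is to describe the other solutions.

Near a point where the gradient of the mean curvature function $f$ is not zero, this was done in \cite{HV95,CMOP14}. Complete examples were obtained in \cite{MOR16,N16}; they form a family of surfaces of revolution $\tilde S_{\tilde C_0}$, $\tilde C_0>0$. S.~Nistor and C.~Oniciuc then proved that there are no other complete non-$CMC$ biconservative regular surfaces (\cite[Theorem 3.7]{NO19}). Their proof starts from the local classification and from gluing results. It identifies each component of $\{\grad f\neq0\}$ with one half of some $\tilde S_{\tilde C_0}$ by extending geodesics, and then examines three possibilities for what lies beyond the boundary circle, including an accumulation of infinitely many components. In \cite{NO} the same authors extended the result, by an intrinsic method, to complete immersions in all $3$-dimensional space forms. More recently, continuation across the critical points of $f$ was obtained in \cite[Theorem 1.1]{MORS26} for hypersurfaces assumed to be of cohomogeneity one.

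The proof given here rests on one observation: the local classification does not need $\grad f\neq0$ at the point considered. It is enough that $f\neq0$ and that $\{\grad f\neq0\}$ be dense nearby, for then the Gauss and Codazzi equations in curvature line coordinates reduce to the equation of the catenary, $hh''=1+(h')^2$, which is regular also where $h'=0$. This weaker hypothesis holds at every limit point of a region that has already been classified, and connectedness finishes the proof. There is no gluing, no extension of geodesics and no distinction of cases. No earlier classification result is used, and completeness enters only to get surjectivity.

Several ingredients are known. The parametrization \eqref{eq:model} is due to Nistor \cite{N16}, who also found an equivalent form of \eqref{eq:catenary} on $\{\grad f\neq0\}$. The identity in Proposition \ref{prop:model}(ii) is from \cite{CMOP14}, and the idea of using it to exclude an adjacent $CMC$ region is from the proof of \cite[Theorem 3.1]{NO19}. The relation between the curvatures is extended by density in \cite[Section 2]{NO}. Integrating the Codazzi equations of a Weingarten surface in curvature line coordinates is classical (see, for example, \cite{BM10,GM11}), and so is the open-and-closed comparison with an analytic model (see \cite[Lemma 4.2]{ABR26} for a recent instance in the $CMC$ setting).

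Section \ref{sec:prelim} lists the textbook facts that we need and describes the examples. Section \ref{sec:uniqueness} contains the proof, which leads to the compact case (Theorem \ref{th:compact}) and to the uniqueness theorem (Theorem \ref{th:main}).

\vspace{0.2cm}

\noindent {\bf Convention.} Surfaces are $C^\infty$, connected, oriented and without boundary; \textit{regular} means embedded. The sign of the Laplacian is given by $\Delta=-\Div\grad$.

\section{Preliminaries}\label{sec:prelim}

Let $\varphi:M^2\to\mathbb{R}^3$ be an immersed surface with unit normal $\eta$, fundamental forms $g$ and $\II$, shape operator $A$, and mean curvature function $f=\trace A$. The biconservativity condition reads
\begin{equation}\label{eq:bicons}
A(\grad f)=-\frac f2\grad f
\end{equation}
(see \cite{CMOP14}), and the reader may take this as the definition. The surface is \textit{non-$CMC$} when the open set
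$$
W=\{p\in M\ |\ (\grad f)(p)\neq0\}
$$
is non-empty. Replacing $\eta$ by $-\eta$ does not affect \eqref{eq:bicons}, $W$ or $|f|$.

We use the following classical facts (see \cite[Sections 3-4 and 4-3]{dC76}). Around a non-umbilical point there are coordinates $(u,v)$, ranging over a rectangle, in which
\begin{equation}\label{eq:lines}
g=E\,du^2+G\,dv^2,\qquad \II=k_1E\,du^2+k_2G\,dv^2,
\end{equation}
where $k_1$, $k_2$ are the principal curvatures. The Codazzi equations are then
\begin{equation}\label{eq:codazzi}
2(k_1)_v=(k_2-k_1)(\log E)_v,\qquad 2(k_2)_u=(k_1-k_2)(\log G)_u,
\end{equation}
and, if $E=G$, the Gauss equation is
\begin{equation}\label{eq:gauss}
(\log E)_{uu}+(\log E)_{vv}=-2k_1k_2E.
\end{equation}
By Bonnet's theorem, two immersions of a rectangle with the same $g$ and $\II$ differ by an isometry of $\mathbb{R}^3$. We also recall that a local isometry from a complete surface to a connected surface is a covering map, and in particular is onto (\cite[Chapter IV, Theorem 4.6]{KN63}).

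We now describe the examples. For $\lambda>0$, let
\begin{equation}\label{eq:model}
X_\lambda(u,v)=\lambda\left(\frac13\cosh^3u\,\cos3v,\ \frac13\cosh^3u\,\sin3v,\ \int_0^u\cosh^2t\,dt\right),
\end{equation}
where $(u,v)\in\mathbb{R}^2$. The surface $\tilde S_{\tilde C_0}$ is the image of $X_\lambda$ for $\lambda=3\tilde C_0^{-3/2}$; the substitution $\theta=\sinh^2u$ gives its profile curve as written in \cite[Section 2]{NO19}. With the unit normal $(-\cos3v,-\sin3v,\sinh u)/\cosh u$, differentiation gives
\begin{equation}\label{eq:forms}
g=\lambda^2\cosh^6u\,\left(du^2+dv^2\right),\qquad \II=\lambda\cosh^2u\,\left(-du^2+3\,dv^2\right).
\end{equation}
Thus $f=2/(\lambda\cosh^4u)$ and $A\partial_u=-(f/2)\partial_u$, so $X_\lambda$ is biconservative and non-$CMC$. By a \textit{model surface} we mean the image of some $\tilde S_{\tilde C_0}$ under an isometry of $\mathbb{R}^3$.

\begin{proposition}\label{prop:model}
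Let $\Sigma$ be a model surface, with mean curvature function $f_\Sigma$. Then:
\begin{itemize}
\item[(i)] $\Sigma$ is a regular surface, and a closed, unbounded subset of $\mathbb{R}^3$;
\item[(ii)] $f_\Sigma$ has no zeros, and $\Delta\log|f_\Sigma|=f_\Sigma^2$;
\item[(iii)] if $\Sigma$ contains a non-empty open subset of a model surface $\Sigma'$, then $\Sigma'\subset\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
We may take $\Sigma=X_\lambda(\mathbb{R}^2)$. The third component of $X_\lambda$, as a function of $u$, is a real analytic diffeomorphism of $\mathbb{R}$. Hence $\Sigma$ is the zero set of $F(x,y,z)=x^2+y^2-r(z)^2$, where $r:\mathbb{R}\to(0,\infty)$ is real analytic. This gives (i). By \eqref{eq:forms},
$$
\Delta\log|f_\Sigma|=\frac{4(\log\cosh u)''}{\lambda^2\cosh^6u}=\frac{4}{\lambda^2\cosh^8u}=f_\Sigma^2,
$$
which is (ii). In (iii), $\Sigma'$ is the image of a real analytic map $Y:\mathbb{R}^2\to\mathbb{R}^3$, and $F\circ Y$ vanishes on a non-empty open set, hence everywhere.
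\end{proof}

\section{Uniqueness of biconservative surfaces in $\mathbb{R}^3$}\label{sec:uniqueness}

We start with the local classification, in a form which allows critical points of $f$.

\begin{proposition}\label{prop:local}
Let $\varphi:M^2\to\mathbb{R}^3$ be a biconservative surface and $p\in M$. Assume that $f(p)\neq0$ and that $W\cap D$ is dense in some open neighborhood $D$ of $p$. Then $\varphi$ maps a neighborhood of $p$ into a model surface.
\end{proposition}

\begin{proof}
After shrinking $D$ and choosing the sign of $\eta$, we can write $f=2h^{-4}$ on $D$, with $h$ smooth and positive. By \eqref{eq:bicons}, $\det\left(A+\frac f2I\right)$ vanishes on $W\cap D$, and so on $D$ by continuity. The principal curvatures on $D$ are therefore
$$
k_1=-\frac f2=-h^{-4},\qquad k_2=\frac{3f}2=3h^{-4}.
$$
They are distinct, so we have coordinates \eqref{eq:lines} around $p$. By \eqref{eq:bicons}, $\grad f$ is everywhere a multiple of $\partial_u$, possibly zero. Hence $h=h(u)$.

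The Codazzi equations \eqref{eq:codazzi} become $E_v=0$ and $(\log G)_u=6h'/h$. Thus $E/h^6$ depends only on $u$, and $G/h^6$ only on $v$. Reparametrizing $u$ and $v$ separately, we make both quotients equal to $1$, so that
$$
g=h^6\left(du^2+dv^2\right),\qquad \II=h^2\left(-du^2+3\,dv^2\right).
$$
The Gauss equation \eqref{eq:gauss} is now $(\log h)''=h^{-2}$, that is,
\begin{equation}\label{eq:catenary}
hh''=1+(h')^2.
\end{equation}
The functions $a\cosh\left((u-u_0)/a\right)$, with $a>0$ and $u_0\in\mathbb{R}$, solve \eqref{eq:catenary} and realize all initial data $(h,h')\in(0,\infty)\times\mathbb{R}$ at a given point. By uniqueness for ordinary differential equations, $h$ is one of them. Taking $(u-u_0)/a$ and $v/a$ as new coordinates, we obtain the forms \eqref{eq:forms} with $\lambda=a^4$. By Bonnet's theorem, $\varphi$ agrees near $p$ with $X_\lambda$, up to an isometry of $\mathbb{R}^3$.
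\end{proof}

Next, we pass from a neighborhood to the whole surface.

\begin{theorem}\label{th:global}
Let $\varphi:M^2\to\mathbb{R}^3$ be a non-$CMC$ biconservative surface. Then $\varphi(M)$ is contained in a model surface $\Sigma$. If $M$ is complete, then $\varphi:M\to\Sigma$ is a Riemannian covering, and $\varphi(M)=\Sigma$.
\end{theorem}

\begin{proof}
As $f$ cannot vanish identically on the non-empty open set $W$, Proposition \ref{prop:local} applies at some point of $W$. So there is a model surface $\Sigma$ for which the open set
$$
U=\Int\varphi^{-1}(\Sigma)
$$
is non-empty. On $U$ the map $\varphi$ is a local isometry into $\Sigma$, and by Proposition \ref{prop:model}(ii) we have
\begin{equation}\label{eq:onU}
|f|=|f_\Sigma|\circ\varphi,\qquad \Delta\log|f|=f^2\qquad\text{on } U.
\end{equation}

We show that $U$ is closed. Let $p\in\overline U$. Since $\Sigma$ is closed in $\mathbb{R}^3$, we have $\varphi(p)\in\Sigma$, and the first identity in \eqref{eq:onU} gives, by continuity, $|f(p)|=|f_\Sigma(\varphi(p))|>0$. Then $\log|f|$ is smooth near $p$, and the second identity also holds at $p$. Consequently $\Delta\log|f|>0$ on an open neighborhood $D$ of $p$. It follows that $f$ is not constant on any non-empty open subset of $D$, which means that $W\cap D$ is dense in $D$.

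By Proposition \ref{prop:local}, $\varphi$ maps an open neighborhood $V$ of $p$ into a model surface $\Sigma'$. The set $\varphi(U\cap V)$ is non-empty, lies in $\Sigma$, and is open in $\Sigma'$ because $\varphi$ is an immersion. Proposition \ref{prop:model}(iii) gives $\varphi(V)\subset\Sigma'\subset\Sigma$, so $p\in U$.

Since $M$ is connected, $U=M$. Thus $\varphi:M\to\Sigma$ is a local isometry, and hence a covering map when $M$ is complete.
\end{proof}

The two theorems of Nistor and Oniciuc follow at once. The first concerns compact surfaces.

\begin{theorem}[\cite{NO19}]\label{th:compact}
A compact biconservative surface immersed in $\mathbb{R}^3$ is $CMC$. If it is also regular, it is a round sphere.
\end{theorem}

\begin{proof}
A compact surface is complete and its image is bounded. Model surfaces are unbounded, so Theorem \ref{th:global} excludes the non-$CMC$ case. By Alexandrov's theorem, a compact regular $CMC$ surface in $\mathbb{R}^3$ is a round sphere (see \cite{MR05}).
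\end{proof}

The second is the uniqueness theorem.

\begin{theorem}[\cite{NO19}]\label{th:main}
Every complete non-$CMC$ biconservative regular surface $S$ in $\mathbb{R}^3$ coincides, up to an isometry of $\mathbb{R}^3$, with $\tilde S_{\tilde C_0}$ for a unique $\tilde C_0>0$.
\end{theorem}

\begin{proof}
Theorem \ref{th:global}, applied to the inclusion of $S$, shows that $S$ is a model surface. The constant is determined by $\max_S|f|=2/\lambda=2\tilde C_0^{3/2}/3$.
\end{proof}

\begin{remark}
Theorem \ref{th:global} also gives Conjectures 1 and 2 of \cite{NO19}. On a model surface, $\grad f_\Sigma$ vanishes only along the circle $u=0$. Hence $W$ is dense in every non-$CMC$ biconservative surface in $\mathbb{R}^3$, complete or not, which is Conjecture 1. If $M$ is moreover complete and simply connected, then, after an isometry of $\mathbb{R}^3$, the maps $\varphi$ and $X_\lambda$ are universal Riemannian coverings of the same surface, so they differ by an isometry of their domains. This is Conjecture 2. For complete simply connected surfaces, both conclusions were proved in \cite[Theorem 4.5 and Remark 4.8]{NO}.
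\end{remark}

\end{document}
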